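# Lie's third theorem for split Leibniz algebras, by a short proof of Ado's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinyon proved that every split Leibniz algebra is the tangent algebra of a linear Lie digroup. His proof reduces the statement to Lie's third theorem, which it also implies. We give a complete proof whose only input from Lie group theory, beyond the definitions, is the correspondence between subalgebras and subgroups. The new step is a half-page proof of Ado's theorem, carried out inside a finite-dimensional exterior algebra. It uses no enveloping algebra, no structure theory and no topology.

## 1. The theorem

All vector spaces and algebras are finite-dimensional. We use the definitions of Kinyon [9].

A *Leibniz algebra* is a vector space $\mathfrak g$ with a bilinear bracket satisfying
$$[x,[y,w]]=[[x,y],w]+[y,[x,w]].$$
It is *split* if $\mathfrak g=E\oplus\mathfrak h$ as a vector space, where $\mathfrak h$ is a Lie subalgebra and $E$ is an ideal that contains all squares $[x,x]$ and satisfies $[E,\mathfrak g]=0$.

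A *Lie digroup* is a manifold $G$ with two smooth associative products $\vdash,\dashv$, a point $1$, and a smooth map $x\mapsto x^{-1}$, such that
$$x\vdash(y\dashv t)=(x\vdash y)\dashv t,\qquad x\dashv(y\vdash t)=x\dashv(y\dashv t),\qquad (x\dashv y)\vdash t=(x\vdash y)\vdash t,$$
$$1\vdash x=x\dashv 1=x,\qquad x\vdash x^{-1}=x^{-1}\dashv x=1 .$$
Put $x\circ y=x\vdash y\dashv x^{-1}$, and let $\Phi(x)$ be the derivative of $y\mapsto x\circ y$ at $1$. The *tangent algebra* of $G$ is $T_1G$ with the bracket $[\xi,\zeta]=(T_1\Phi)(\xi)\,\zeta$.

Given a Lie group $H$ and an $H$-module $V$, the *linear Lie digroup* $V\times H$ is defined by
$$(u,A)\vdash(v,B)=(Av,AB),\qquad (u,A)\dashv(v,B)=(u,AB),\tag{1}$$
with $1=(0,1)$ and $(u,A)^{-1}=(0,A^{-1})$.

**Theorem** (Kinyon [9, §5]). *Every real or complex split Leibniz algebra is isomorphic to the tangent algebra of a linear Lie digroup.*

## 2. Previous proofs and what is new

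### Where the difficulty lies

Kinyon takes a Lie group $H$ with Lie algebra $\mathfrak h$, forms $E\times H$, and differentiates. The existence of $H$ is Lie's third theorem. To ensure that $H$ acts on $E$, one takes $H$ simply connected and applies Lie's second theorem. This approach is recounted in [6, §1.5]. The later integration theorems for arbitrary Leibniz algebras [3, 5] produce racks rather than digroups.

Conversely, the Theorem implies Lie's third theorem. The tangent bracket of $V\times H$ is $[(u,X),(v,Y)]=(Xv,[X,Y])$, as computed in §4. If this bracket is alternating, then $Xv=0$ for all $X$ and $v$. The tangent algebra is then the Lie algebra of the direct product of the groups $V$ and $H$.

So quoting Lie's third theorem, or Ado's theorem, amounts to quoting the whole difficulty. The known ways to supply that step are as follows.

| Route | What it requires |
|---|---|
| Ado's theorem [1], for example by Neretin's short proof [11] | Enveloping algebras, Poincaré–Birkhoff–Witt, radicals, the Levi decomposition |
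| Semidirect products [10, Appendix B] | The Levi decomposition and the semisimple theory behind it, covering groups, Lie's second theorem |
| The geometric proofs of Cartan and van Est [8], Tuynman [12], and Duistermaat and Kolk [7] | Covering groups, the vanishing of $H^2_{\mathrm{dR}}$ for simply connected Lie groups, and the construction of a central extension or a path-space quotient |

Zusmanovich [14] proved Ado's theorem without enveloping algebras, but only for nilpotent Lie algebras. He asked for a short, characteristic-free proof of the full theorem that uses no infinite-dimensional objects [15, Question 10].

### What is new

The proof of the Lemma in §3 replaces everything in the right-hand column of the table. It writes down a representation in which a given central element acts nontrivially, and it treats all Lie algebras alike. To my knowledge this argument is new. In characteristic zero it gives a proof of the kind Zusmanovich asked for.

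Apart from elementary differential calculus, we quote only the following consequence of the Frobenius theorem.

**Subgroup theorem** [13, §2.5]. *Let $\Gamma$ be a real (or complex) Lie group, and let $\mathfrak a$ be a real (or complex) subalgebra of its Lie algebra. Then $\Gamma$ has a connected, immersed, real (or complex) Lie subgroup with Lie algebra $\mathfrak a$.*

This is not an additional prerequisite, since the usual proof of Lie's second theorem already uses it.

### What is borrowed

The construction (1) and its differentiation are Kinyon's, and I do not claim to shorten that calculation. The complex used below is that of Chevalley and Eilenberg [4]. The operator $d+i_z$ and the geometric series in Step 1 are familiar from equivariant localization [2, §7.2]. Turning a cocycle into a representation, and treating central elements one at a time, are standard devices (see [14]). The argument was suggested by Hopf's proof that the real cohomology of a Lie group has no nonzero primitive class of positive even degree.

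## 3. Ado's theorem

In this section $\mathfrak h$ is a Lie algebra over a field $K$ of characteristic zero.

Let $\Lambda=\bigoplus_k\Lambda^k$ be the exterior algebra of $\mathfrak h^*$, that is, the algebra of alternating forms on $\mathfrak h$. For $x\in\mathfrak h$ it carries antiderivations $i_x$ and $d$, of degrees $-1$ and $+1$, and a derivation $L_x$ of degree $0$. They are determined by their values on $\alpha\in\mathfrak h^*$:
$$i_x\alpha=\alpha(x),\qquad (d\alpha)(x,y)=(L_x\alpha)(y)=-\alpha([x,y]).$$
They satisfy the usual Cartan identities
$$i_xi_y+i_yi_x=0,\qquad di_x+i_xd=L_x,\qquad [L_x,i_y]=i_{[x,y]},$$
$$d^2=0,\qquad [L_x,d]=0,\qquad [L_x,L_y]=L_{[x,y]}.$$
In each identity both sides are derivations, or both are antiderivations, so it suffices to check them on $\mathfrak h^*$. There the first row follows from the definitions, and each identity in the second row is the Jacobi identity. In particular, the operators $L_x$ make each $\Lambda^k$ an $\mathfrak h$-module.

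**Lemma.** *If $z\neq0$ is central in $\mathfrak h$, then $\mathfrak h$ has a finite-dimensional representation $\rho$ with $\rho(z)\ne0$.*

*Proof.* Consider the antiderivation $D=d+i_z$. Since $z$ is central, the Cartan identities give
$$Di_x+i_xD=L_x,\qquad DL_x=L_xD.\tag{2}$$

**Step 1. Solve $D\eta=1$.** Choose $\lambda\in\mathfrak h^*$ with $\lambda(z)=1$, and put $\omega=d\lambda$. Then $D\lambda=1+\omega$. Also $D\omega=0$, because $d^2\lambda=0$ and $i_z\omega=-\lambda([z,\cdot\,])=0$. The $2$-form $\omega$ is nilpotent, so the following series is finite, and
$$D\big(\lambda\,(1-\omega+\omega^2-\cdots)\big)=(1+\omega)(1-\omega+\omega^2-\cdots)=1 .$$
Thus $D\eta=1$ has a solution of the form
$$\eta=\eta_0+\dots+\eta_m,\qquad \eta_k\in\Lambda^{2k+1}.$$
Among all solutions of this form, fix one with $m$ as small as possible. Put
$$P=\bigoplus_{0\le k<m}\Lambda^{2k+1},\qquad N=D(P).$$
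By minimality, $1\notin N$. By (2), $N$ is a submodule of $\Lambda^{\mathrm{even}}$. Define a module and a linear map by
$$M=\Lambda^{\mathrm{even}}/N,\qquad c:\mathfrak h\to M,\quad c(x)=i_x\eta+N .$$

**Step 2. The map $c$ is a cocycle.** Apply the first identity of (2) twice. Then use $i_yD\eta=i_y1=0$ and $i_xL_y=L_yi_x+i_{[x,y]}$:
$$\begin{aligned}
D\,i_xi_y\eta&=L_xi_y\eta-i_xL_y\eta+i_xi_yD\eta\\
&=L_xi_y\eta-L_yi_x\eta-i_{[x,y]}\eta .
\end{aligned}$$
The operator $i_xi_y$ lowers degree by two, so $i_xi_y\eta\in P$ and the left side lies in $N$. Hence
$$c([x,y])=x\cdot c(y)-y\cdot c(x).\tag{3}$$

**Step 3. We have $c(z)\neq0$.** Comparing degrees in $D\eta=1$ gives $i_z\eta_0=1$ and $i_z\eta_{k+1}=-d\eta_k$ for $0\le k<m$. Therefore
$$i_z\eta_k-i_z\eta_{k+1}=D\eta_k\in N\qquad(0\le k<m).$$
So each of the $m+1$ terms $i_z\eta_k$ is congruent to $1$ modulo $N$. Since $1\notin N$ and $K$ has characteristic zero,
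$$c(z)=(m+1)\,(1+N)\neq0 .$$

Finally, let $x\in\mathfrak h$ act on $M\oplus K$ by
$$\rho(x)(\mu,t)=(x\cdot\mu+t\,c(x),\,0).$$
This is a representation by (3), and $\rho(z)(0,1)=(c(z),0)\ne0$. ∎

**Corollary** (Ado's theorem). *The Lie algebra $\mathfrak h$ has a faithful finite-dimensional representation.*

*Proof.* Start with the adjoint representation, whose kernel is the centre. If the current kernel contains some $z\neq0$, add the representation of the Lemma as a direct summand. The kernel becomes strictly smaller, so it is zero after finitely many steps. ∎

## 4. Proof of the Theorem

Let $\mathfrak g=E\oplus\mathfrak h$ be split. Since $[E,\mathfrak g]=0$,
$$[u+X,\,v+Y]=[X,v]+[X,Y]\qquad(u,v\in E,\ X,Y\in\mathfrak h).\tag{4}$$
Since $E$ is an ideal, the Leibniz identity shows that $Xv:=[X,v]$ makes $E$ an $\mathfrak h$-module.

**The group.** Let $U$ be a faithful $\mathfrak h$-module, as given by the Corollary. The actions on $E$ and $U$ embed $\mathfrak h$ in $\mathfrak{gl}(E)\times\mathfrak{gl}(U)$. By the subgroup theorem, $\mathfrak h$ is the Lie algebra of a Lie subgroup $H$ of $GL(E)\times GL(U)$. Projection to the first factor makes $E$ an $H$-module, and the derivative of this action is the given action of $\mathfrak h$.

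**The digroup.** Give $G=E\times H$ the smooth operations (1). The unit and inverse axioms follow directly from the formulas. For $x=(u,A)$, $y=(v,B)$ and $t=(w,C)$, the remaining axioms hold because
$$\begin{aligned}
x\vdash(y\vdash t)=(x\vdash y)\vdash t=(x\dashv y)\vdash t&=(ABw,\,ABC),\\
x\vdash(y\dashv t)=(x\vdash y)\dashv t&=(Av,\,ABC),\\
(x\dashv y)\dashv t=x\dashv(y\dashv t)=x\dashv(y\vdash t)&=(u,\,ABC).
\end{aligned}$$

**The tangent algebra.** Conjugation in $G$ is Kinyon's linear rack operation
$$(u,A)\circ(v,B)=(Av,AB)\dashv(0,A^{-1})=(Av,\,ABA^{-1}).$$
Identify $T_1G$ with $E\oplus\mathfrak h$. Differentiating in $(v,B)$ at $1$ gives
$$\Phi(u,A)(v,Y)=(Av,\,AYA^{-1}).$$
Differentiating this in $(u,A)$ at $1$ gives
$$[(u,X),(v,Y)]=(Xv,\,[X,Y]).$$
This is the bracket (4), so $(u,X)\mapsto u+X$ is an isomorphism from the tangent algebra of $G$ onto $\mathfrak g$. Over $\mathbb C$, the group $H$ is complex, the operations are holomorphic, and the isomorphism is complex linear. ∎

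## 5. Remarks

1. **The group is a matrix group.** The proof produces $H$ as a connected group of matrices, not necessarily closed. When $E=0$, the two products coincide and $G=H$ is a Lie group with Lie algebra $\mathfrak g$.

2. **Use of the hypotheses.** In the Lemma, finite dimensionality makes $\omega$ nilpotent and $M$ finite-dimensional. Characteristic zero is used only to ensure that $m+1\neq0$ in $K$.

3. **An example.** Let $\mathfrak h$ be the Heisenberg algebra, with $[x,y]=z$, and let $a,b,\lambda$ be the basis dual to $x,y,z$. Then $d\lambda=-ab$ and $m=1$, and we may take $\eta=\lambda+ab\lambda$. The submodule $N$ is spanned by $1-ab$. Modulo $N$,
$$c(x)=b\lambda,\qquad c(y)=-a\lambda,\qquad c(z)=1+ab=2.$$
Since $L_x\lambda=-b$ and $L_y\lambda=a$, we get $x\cdot c(y)-y\cdot c(x)=2ab=2$ in $M$, as (3) requires.

## References

1. I. D. Ado, *Über die Darstellung von Lieschen Gruppen durch lineare Substitutionen*, Bull. Soc. Phys.-Math. Kazan 7 (1935), 3–43.
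2. N. Berline, E. Getzler and M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.
3. M. Bordemann and F. Wagemann, *A dirty integration of Leibniz algebras*, arXiv:1606.08214.
4. C. Chevalley and S. Eilenberg, *Cohomology theory of Lie groups and Lie algebras*, Trans. Amer. Math. Soc. 63 (1948), 85–124.
5. S. Covez, *The local integration of Leibniz algebras*, Ann. Inst. Fourier 63 (2013), 1–35.
6. B. Dherin and F. Wagemann, *Deformation quantization of Leibniz algebras*, arXiv:1310.6854.
7. J. J. Duistermaat and J. A. C. Kolk, *Lie Groups*, Springer, 2000, §1.14.
8. W. T. van Est, *Une démonstration de É. Cartan du troisième théorème de Lie*, Travaux en Cours 27, Hermann, 1988, 83–96.
9. M. K. Kinyon, *Leibniz algebras, Lie racks, and digroups*, J. Lie Theory 17 (2007), 99–114; arXiv:math/0403509.
10. A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.
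11. Yu. A. Neretin, *A construction of finite-dimensional faithful representation of Lie algebra*, Rend. Circ. Mat. Palermo (2) Suppl. 71 (2003), 159–161.
12. G. M. Tuynman, *An elementary proof of Lie's third theorem*, Publ. IRMA Lille 34 (1994).
13. V. S. Varadarajan, *Lie Groups, Lie Algebras, and Their Representations*, Springer, 1984.
14. P. Zusmanovich, *Yet another proof of the Ado theorem*, J. Lie Theory 26 (2016), 673–681.
15. P. Zusmanovich, *Lie algebras and around: selected questions*, arXiv:1608.05863.
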